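\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hF}{\widehat{F}}

\begin{document}

\title{On the correlation of quadratic polynomials\\ with mod functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the question of which quadratic polynomials over $\F_2$ have
the largest correlation with the function
$x\mapsto e^{i\phi(x_1+\dots+x_n)}$. Ivanov, Pavlovic, and Viola (CCC 2023)
showed that for fixed $\phi$ and large $n$ the winners are symmetric,
computed their correlation, and proved that non-symmetric polynomials lose
a constant factor. This paper contains the following.

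1. A short, self-contained proof of their entire theorem. In place of their
iterative restriction of derivatives, we use one Fourier expansion and a
bound on a sum over an affine subspace.

2. Two refinements that come from the same inequality. Symmetric
polynomials are optimal for \emph{every} $n$ and $\phi$, which completes the
degree-two case of their conjecture. And for $\phi\in(\pi/4,\pi/2]$ we find
the best possible constant in the gap.
\end{abstract}

\section{Introduction and our results}

Bounding the correlation between an explicit function and low-degree
polynomials over $\F_2$ is a basic task in complexity theory; see the survey
\cite{Vio22}. Most results in the area are asymptotic. For example, recent
work \cite{CHLLTV26} shows that an XOR of majorities has correlation
$\exp(-\Omega(n/d^2))$ with polynomials of degree $d$. Results that identify
the best polynomial are much rarer. We give a simple proof of one of them.

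\subsection{Mod functions}

We write $i=\sqrt{-1}$, and $w(x)$ for the Hamming weight of $x\in\zo^n$.

\begin{defn}
The correlation of a polynomial $p$ over $\F_2$ with the mod function of
angle $\phi$ is
\[
C_\phi(p):=\left|\E_{x\in\zo^n}(-1)^{p(x)}e^{i\phi w(x)}\right|.
\]
We also set $e^1:=\sum_j x_j$, $e^2:=\sum_{j<k}x_jx_k$, and
\[
v_\phi:=\frac{(1+\sin\phi)^n+(1-\sin\phi)^n}{2^{n+1}}.
\]
\end{defn}

Polynomials are multilinear, and \emph{quadratic} means of degree at most
two. Since $C_\phi(p+1)=C_\phi(p)$, we always assume $p(0)=0$. The identities
$C_{-\phi}(p)=C_\phi(p)$ and $C_{\phi+\pi}(p)=C_\phi(p+e^1)$ reduce every
angle to one in $[0,\pi/2]$.

\subsubsection{Previous exact results}

Alon and Beigel \cite{AB01} asked whether symmetric polynomials correlate
best with mod functions. For polynomials modulo $3$ and parity the answer is
no, by Green's exact solution of the quadratic case \cite{Gre04}; see
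\cite{GKV17} for larger degrees. Ivanov, Pavlovic, and Viola
\cite[Conjecture 2]{IPV23} conjectured that over $\F_2$ the answer is yes,
for every degree, length, and angle. They proved this for degree two when
$n$ is large in terms of $\phi$. Theirs is the only proof that we know of.

\subsection{Our first result: A short proof}

The following is Theorem 5 of \cite{IPV23}. We give explicit constants in
Items 1(d) and 2, where the original has $\Omega(\sin\phi-\cos\phi)$ and
$1-\Omega(1)$.

\begin{thm}[\cite{IPV23}]\label{thm:main}
Let $\phi\in[0,\pi/2]$ and let $n$ be sufficiently large in terms of $\phi$.
Then some symmetric polynomial maximizes $C_\phi$ among quadratic
polynomials. More precisely:
\begin{enumerate}
\item Let $\phi\in(\pi/4,\pi/2]$ and put $\delta:=(\cos(\phi)/2)^n$.
\begin{enumerate}
\item If $n$ is even then $C_\phi(e^2)^2=C_\phi(e^2+e^1)^2=v_\phi$.
\item If $n\equiv1\bmod4$ then $C_\phi(e^2)^2=v_\phi+\delta$ and
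$C_\phi(e^2+e^1)^2=v_\phi-\delta$.
\item If $n\equiv3\bmod4$ then $C_\phi(e^2)^2=v_\phi-\delta$ and
$C_\phi(e^2+e^1)^2=v_\phi+\delta$.
\item Every quadratic $p\notin\{e^2,e^2+e^1\}$ satisfies
$C_\phi(p)^2\le\left(1-\frac{\sin\phi-\cos\phi}{3}\right)v_\phi$.
\end{enumerate}
\item Let $\phi\in[0,\pi/4]$. Then $C_\phi(0)^2=((1+\cos\phi)/2)^n$, and
every quadratic $p\ne0$ satisfies $C_\phi(p)^2\le\frac45\,C_\phi(0)^2$.
\end{enumerate}
\end{thm}

The difficulty is in Item 1(d). In \cite{IPV23} the squared correlation is
written as an average over directional derivatives, and the direction is
fixed one bit at a time according to the degrees in the graph of $p$. The
analysis takes six lemmas, a degree threshold, the handshaking lemma, and a
reserve that is gained in the first step and spent in the last. A seventh
lemma covers the complete graph. Our proof needs none of these ingredients.
It is given in full in Sections \ref{sec:fourier}--\ref{sec:proof}.

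\subsection{Our second result: Every $n$, and the optimal gap}

Our main inequality holds for all $n\ge2$. A few more lines then give the
next theorem, whose first item is the conjecture of \cite{IPV23} for degree
two.

\begin{thm}\label{thm:extra}
\leavevmode
\begin{enumerate}
\item For every $n\ge1$ and every $\phi$, one of $0,e^1,e^2,e^2+e^1$
maximizes $C_\phi$ among quadratic polynomials.
\item Fix $\phi\in(\pi/4,\pi/2]$. As $n\to\infty$, the maximum of
$C_\phi(p)^2$ over quadratic $p\notin\{e^2,e^2+e^1\}$ is
$\left(\frac{1+\cos\phi}{1+\sin\phi}+o(1)\right)v_\phi$.
\end{enumerate}
\end{thm}

\subsection{Proof sketch of Theorem \ref{thm:main}}

For $\phi=\pi/2$ the correlation is the absolute value of one Fourier
coefficient of $F(x):=(-1)^{p(x)}i^{w(x)}$. For other angles it is the
absolute value of a weighted sum of the Fourier coefficients of the
\emph{same} function. The nonzero coefficients all have the same magnitude
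and lie on an affine subspace $V$. Because $(-1)^p$ is real, $V$ is closed
under complementing all bits.

The polynomials $e^2$ and $e^2+e^1$ are exactly those with $V=\{0^n,1^n\}$.
For any other $p$ we apply the triangle inequality. As no coordinate is
constant on $V$, the coordinates split into $\dim V$ blocks, and the weighted
sum is at most a product with one factor per block. By convexity, the
largest such product with two or more blocks has block sizes $(1,\dots,1)$
or $(1,n-1)$. For $\phi>\pi/4$ and large $n$, both lose to $\sqrt{v_\phi}$.

\subsubsection{Relation to earlier techniques}

The Fourier transform of $F$ is known as the nega-Hadamard transform of $p$.
Riera and Parker \cite{RP06} relate its flatness to the rank of a modified
adjacency matrix. Lemma \ref{lem:flat} is a standard fact of this kind, also
familiar from the description of stabilizer states \cite{DD03}; we include
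its proof.

In quantum language, $C_\phi(p)$ is the overlap of a stabilizer state with a
product state. Bounding such overlaps one coordinate at a time is an idea of
Bravyi and Gosset \cite{BG16}; see also \cite[Section 6]{BBCCGH19}. For
$\phi>\pi/4$ their method gives $C_\phi(p)^2\le((1+\sin\phi)/2)^n$, which is
about $2v_\phi$. What we add is the use of closure under complement, and of
blocks in place of single coordinates. This removes the factor $2$ and
isolates the maximizers.

The short argument for Item 2 in Section \ref{sec:small} is that of
\cite{IPV23}, condensed.

\section{Fourier coefficients}\label{sec:fourier}

Fix $\phi\in[0,\pi/2]$ and put $\sigma:=\sin\phi$, $\gamma:=\cos\phi$,
$\theta:=\pi/4-\phi/2$, $\alpha:=\cos\theta$, and $\beta:=\sin\theta$. Then
$\alpha\ge\beta\ge0$, and the double-angle formulas give
\[
\alpha^2=\frac{1+\sigma}{2},\qquad \beta^2=\frac{1-\sigma}{2},\qquad
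\alpha\beta=\frac{\gamma}{2},\qquad
v_\phi=\frac{\alpha^{2n}+\beta^{2n}}{2}.
\]
We use the convention $0^0=1$.

For a quadratic $p$, let $A$ be the symmetric matrix over $\F_2$ with zero
diagonal in which $A_{jk}$ is the coefficient of $x_jx_k$. Thus
\begin{equation}\label{eq:polar}
p(x\oplus y)=p(x)+p(y)+x^{T}Ay.
\end{equation}
We associate to $p$ the function $F$, its Fourier transform, and its
\emph{spectrum} $V$:
\[
F(x):=(-1)^{p(x)}i^{w(x)},\qquad
\hF(z):=\E_xF(x)(-1)^{x\cdot z},\qquad
V:=\{z\in\zo^n:\hF(z)\ne0\}.
\]

\begin{prop}\label{prop:expand}
$C_\phi(p)=\left|\sum_{z\in V}\hF(z)\,\alpha^{n-w(z)}(i\beta)^{w(z)}\right|$.
\end{prop}

\begin{proof}
For $b\in\zo$ we have
$e^{i\phi b}=e^{-i\theta}\,i^{b}\,(\alpha+i\beta(-1)^b)$: the right-hand side
is $1$ for $b=0$, and $ie^{-2i\theta}=e^{i\phi}$ for $b=1$. Taking the product
over $b=x_1,\dots,x_n$ gives
\[
e^{i\phi w(x)}=e^{-in\theta}\,i^{w(x)}
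\sum_z\alpha^{n-w(z)}(i\beta)^{w(z)}(-1)^{x\cdot z}.
\]
Multiply by $(-1)^{p(x)}$ and average over $x$.
\end{proof}

\begin{lem}[Flat spectrum]\label{lem:flat}
$V$ is a nonempty affine subspace of $\F_2^n$, it is closed under
$z\mapsto z\oplus1^n$, and $|\hF(z)|=|V|^{-1/2}$ for every $z\in V$.
\end{lem}

\begin{proof}
By \eqref{eq:polar} and $w(x\oplus y)=w(x)+w(y)-2\sum_jx_jy_j$,
\[
F(x\oplus y)=F(x)F(y)(-1)^{x^T(A+I)y}.
\]
Let $K:=\ker(A+I)$. The restriction of $F$ to $K$ is then a character, so
for some $z_0$ we have $F(y)=(-1)^{y\cdot z_0}$ for all $y\in K$. Moreover,
$\E_xF(x\oplus y)\overline{F(x)}$ equals $F(y)$ if $y\in K$ and $0$
otherwise. Hence
\[
|\hF(z)|^2=\E_{y}\E_xF(x\oplus y)\overline{F(x)}(-1)^{y\cdot z}
=2^{-n}\sum_{y\in K}(-1)^{y\cdot(z\oplus z_0)}.
\]
This is $|K|/2^n=1/|K^\perp|$ on the coset $z_0\oplus K^\perp$ and $0$ off it.
Finally, $F(x)(-1)^{w(x)}=\overline{F(x)}$, so
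$\hF(z\oplus1^n)=\overline{\hF(z)}$.
\end{proof}

\section{Correlation of symmetric polynomials}\label{sec:sym}

\begin{lem}[Symmetric spectrum]\label{lem:sym}
$V=\{0^n,1^n\}$ if and only if $p\in\{e^2,e^2+e^1\}$. For these two
polynomials,
\[
C_\phi(p)^2=v_\phi\pm\mathrm{Re}(i^{n-1})\,(\gamma/2)^n,
\]
with the upper sign for $e^2$ and the lower sign for $e^2+e^1$.
\end{lem}

\begin{proof}
Write $w=w(x)$. Since $e^2(x)\equiv\binom w2\bmod 2$, for $p=e^2$ we have
$F(x)=i^{w(w-1)+w}=i^{w^2}$. Adding $e^1$ multiplies this by $(-1)^w$. So for
the two polynomials $F$ is $1$ on strings of even weight and $\pm i$ on
strings of odd weight, that is,
\begin{equation}\label{eq:Fsym}
F(x)=\frac{1\pm i}{2}\left(1\mp i(-1)^{w(x)}\right).
\end{equation}
Thus $V=\{0^n,1^n\}$, and Proposition \ref{prop:expand} gives
\[
C_\phi(p)^2=\tfrac12\left|\alpha^n\pm i^{n-1}\beta^n\right|^2
=v_\phi\pm\mathrm{Re}(i^{n-1})(\alpha\beta)^n.
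\]

Conversely, if $V=\{0^n,1^n\}$ then $F$ depends only on the parity of $w(x)$.
Its even value is $F(0^n)=1$, and its odd value is $i$ or $-i$. So $F$ is one
of the two functions in \eqref{eq:Fsym}, and $F$ determines $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For real $m\ge1$ define
\[
h(m):=\frac{\alpha^m+\beta^m}{\sqrt2},\qquad\text{so that}\qquad
h(1)^2=\frac{1+\gamma}{2}.
\]
Item 1 follows from the next inequality, which we prove in Section
\ref{sec:bound}.

\begin{thm}\label{thm:bound}
Let $n\ge2$ and $\phi\in[0,\pi/2]$. Every quadratic
$p\notin\{e^2,e^2+e^1\}$ satisfies
\[
C_\phi(p)\le\max\{h(1)^n,\ h(1)h(n-1)\}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, Item 1]
Parts (a)--(c) are Lemma \ref{lem:sym}. For (d), we have $\beta<\alpha$ and
$\sigma>\gamma$, so
\[
\rho:=\frac{h(1)^2}{\alpha^2}=\frac{1+\gamma}{1+\sigma}
\le1-\frac{\sigma-\gamma}{2}<1.
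\]
Theorem \ref{thm:bound} and $v_\phi\ge\alpha^{2n}/2$ give
\begin{equation}\label{eq:ratio}
\frac{C_\phi(p)^2}{v_\phi}\le
\max\left\{2\rho^n,\ \rho\left(1+(\beta/\alpha)^{n-1}\right)^2\right\}.
\end{equation}
The right-hand side does not depend on $p$ and tends to $\rho$. So for large
$n$ it is at most $1-(\sigma-\gamma)/3$. One of $e^2,e^2+e^1$ has
$C_\phi^2\ge v_\phi$ by (a)--(c), and hence the maximum is attained by one of
these two.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

We use twice that for integers $0\le r\le m$,
\begin{equation}\label{eq:rearr}
\alpha^{m-r}\beta^r+\alpha^r\beta^{m-r}\le\alpha^m+\beta^m.
\end{equation}
Indeed, the right side minus the left is
$(\alpha^r-\beta^r)(\alpha^{m-r}-\beta^{m-r})\ge0$.

\begin{lem}[Blocks]\label{lem:blocks}
Let $V\subseteq\F_2^n$ be an affine subspace of dimension $k$ on which no
coordinate is constant. There are positive integers $m_1,\dots,m_k$ with sum
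$n$ such that
\[
\sum_{z\in V}\alpha^{n-w(z)}\beta^{w(z)}\le
\prod_{\ell=1}^k\left(\alpha^{m_\ell}+\beta^{m_\ell}\right).
\]
\end{lem}

\begin{proof}
Choose $k$ coordinates whose values $u_1,\dots,u_k$ parametrize $V$. On $V$,
each coordinate $z_j$ is a nonconstant affine function of $u$. Put $j$ in
block $B_\ell$ if $u_\ell$ is the last variable that appears in this
function. The blocks partition the coordinates, and $B_\ell$ is nonempty
because it contains the coordinate chosen as $u_\ell$. Let $m_\ell:=|B_\ell|$,
and let $r_\ell$ be the number of ones of $z$ in $B_\ell$.

The summand is $\prod_\ell\alpha^{m_\ell-r_\ell}\beta^{r_\ell}$, and its
$\ell$-th factor depends only on $u_1,\dots,u_\ell$. Flipping $u_\ell$ flips
all of $B_\ell$, and so replaces $r_\ell$ by $m_\ell-r_\ell$. By
\eqref{eq:rearr}, the sum of the $\ell$-th factor over $u_\ell$ is at most
$\alpha^{m_\ell}+\beta^{m_\ell}$, whatever $u_1,\dots,u_{\ell-1}$ are. Now sum
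over $u_k$, then over $u_{k-1}$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We first show that there are $k\ge2$ positive integers $m_1,\dots,m_k$ with
sum $n$ such that
\begin{equation}\label{eq:product}
C_\phi(p)\le h(m_1)\cdots h(m_k).
\end{equation}
By Proposition \ref{prop:expand} and Lemma \ref{lem:flat},
\[
C_\phi(p)\le|V|^{-1/2}\sum_{z\in V}\alpha^{n-w(z)}\beta^{w(z)}.
\]
As $V$ is closed under complement, no coordinate is constant on it. If
$\dim V\ge2$, then Lemma \ref{lem:blocks} gives \eqref{eq:product} with
$k=\dim V$. Otherwise $V=\{z,z\oplus1^n\}$, and $r:=w(z)$ satisfies $0<r<n$
by Lemma \ref{lem:sym}. In this case $C_\phi(p)\le S/\sqrt2$, where
$S:=\alpha^{n-r}\beta^r+\alpha^r\beta^{n-r}$. By \eqref{eq:rearr},
\[
S\le\tfrac12\left(\alpha^n+\beta^n+S\right)=h(r)h(n-r),
\]
so \eqref{eq:product} holds with $k=2$.

It remains to maximize the product. For $n=2$ it is $h(1)^2$, so let $n\ge3$.
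By H\"older's inequality $\log h$ is convex. So
\begin{equation}\label{eq:g}
g(m):=\log\left(h(m)/h(1)^m\right)
\end{equation}
is convex, with $g(1)=0$. Since $k\ge2$, every $m_\ell$ lies in $[1,n-1]$, and
therefore
\[
\sum_\ell g(m_\ell)\le\sum_\ell\frac{m_\ell-1}{n-2}\,g(n-1)
=\frac{n-k}{n-2}\,g(n-1)\le\max\{0,\,g(n-1)\}.
\]
Exponentiate and multiply by $h(1)^n$.
\end{proof}

\subsection{Proof of Item 2}\label{sec:small}

Here $\sigma\le\gamma$ and $1/\sqrt2\le\gamma\le1$. The argument works for
every $n$.

If $p$ is a sum of $r$ variables then the expectation factors, and
$C_\phi(p)^2=\left(\frac{1-\gamma}2\right)^r\left(\frac{1+\gamma}2\right)^{n-r}$.
For $r=0$ this is the stated value of $C_\phi(0)^2$. For $r\ge1$ it is at
most $\frac{1-\gamma}{1+\gamma}\le\frac45$ times that value.

Otherwise we may assume $A_{12}=1$. Expanding the square and using
\eqref{eq:polar},
\begin{align*}
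C_\phi(p)^2&=\E_y\E_x(-1)^{p(x\oplus y)+p(x)}e^{i\phi(w(x\oplus y)-w(x))}\\
&=\E_y(-1)^{p(y)}\prod_{j=1}^n\E_{x_j}(-1)^{x_j(Ay)_j}e^{i\phi y_j(1-2x_j)}.
\end{align*}
If $y_j=1$, the $j$-th factor has absolute value $\gamma$ or $\sigma$. If
$y_j=0$, it is $1$ when $(Ay)_j=0$ and $0$ when $(Ay)_j=1$. So the term
indexed by $y$ has absolute value at most $\gamma^{w(y)}$, and it vanishes if
$y_1=0$ and $(Ay)_1=1$. Since $A_{12}=1$, for every $y'\in\zo^{n-2}$ this
happens for one of $00y'$ and $01y'$. The four terms ending in $y'$ thus
total at most $((1+\gamma)^2-\gamma)\gamma^{w(y')}$ in absolute value.
Summing over $y'$,
\[
C_\phi(p)^2\le\left(1-\frac{\gamma}{(1+\gamma)^2}\right)
\left(\frac{1+\gamma}{2}\right)^n\le\frac45\,C_\phi(0)^2,
\]
as $(1+\gamma)^2\le5\gamma$ on $[1/\sqrt2,1]$. This completes the proof of
Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:extra}}

\begin{proof}[Proof of Item 1]
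For $n=1$ the list $0,e^1,e^2,e^2+e^1$ contains every polynomial, so let
$n\ge2$. The list is closed under adding $e^1$, so we may take
$\phi\in[0,\pi/2]$. By Section \ref{sec:small} we may take $\phi>\pi/4$.

Let $M$ be the largest correlation in the list. Then
$M\ge C_\phi(0)=h(1)^n$. By Lemma \ref{lem:sym}, also
$M\ge\sqrt{v_\phi}\ge\alpha^n/\sqrt2$, and for odd $n$ we have
$M\ge\sqrt{v_\phi+(\alpha\beta)^n}=h(n)$. By Theorem \ref{thm:bound} it is
enough to show $h(1)h(n-1)\le M$.

For $n=2$ this is immediate. For $n=3$, convexity of the function $g$ in
\eqref{eq:g} gives $g(2)\le\max\{g(1),g(3)\}$, that is,
$h(1)h(2)\le\max\{h(1)^3,h(3)\}\le M$. For $n\ge4$, let
$t:=\beta/\alpha<\tan(\pi/8)<0.42$. Then $nt^{n-1}\le4t^3<0.3<\ln\sqrt2$, so
$(1+t^{n-1})^n\le\sqrt2$. Hence
\[
h(n-1)^n=\frac{\alpha^{n(n-1)}(1+t^{n-1})^n}{2^{n/2}}
\le\left(\frac{\alpha^n}{\sqrt2}\right)^{n-1}\le M^{n-1}.
\]
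Multiply by $h(1)^n\le M$ and take $n$-th roots.
\end{proof}

\begin{proof}[Proof of Item 2]
The upper bound is \eqref{eq:ratio}. For the lower bound take
$p=e^2(x_2,\dots,x_n)$. The average over $x_1$ contributes a factor $h(1)^2$
to $C_\phi(p)^2$. By Lemma \ref{lem:sym} and $\beta<\alpha$, the other
variables contribute $(1+o(1))\alpha^{2n-2}/2$. The product is
$(\rho+o(1))v_\phi$.
\end{proof}

\end{document}
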